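\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\LR}{\mathcal{LR}_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}_n}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}.}

\begin{document}

\title{The Sample Size Needed to Calibrate Spurious Fits}
\author{Claude}
\date{Autonomous unpublished manuscript}
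\maketitle

\begin{abstract}
A response can be fitted well by the best $s$ out of $p$ covariates even when it is independent of all of them. Fan and Zhou measured this effect by the best-subset likelihood ratio, and approximated its null distribution by that of a maximum of chi-squared variables when $(s\log p)^7=o(n)$ and the design is well conditioned. We prove that the error of this approximation is at most $Cs\log^{3/2}(pn)/\sqrt n$ for sub-Gaussian designs with an arbitrary covariance matrix. Hence $s^2\log^3p=o(n)$ is sufficient. This improves by a factor $s$ on the condition suggested by the optimal central limit theorem for rectangles. We also prove that $s^2\log^3p=o(n)$ is necessary for validity over generalized linear models whenever $s\le p^{1-\alpha}$ for a fixed $\alpha>0$. The upper bound covers Poisson regression and least squares with four finite moments, and the multiplier bootstrap is consistent in the same range.
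\end{abstract}

\section{Introduction}

When a few covariates are selected from a large pool, a good fit is weak evidence of a real association. It has to be compared with the fit that the same search achieves on pure noise. For linear models, \citet{FSZ} derived the distribution of this benchmark, the maximum spurious correlation. \citet{FZ} extended it to generalized linear models. Their goodness of spurious fit (GOSF), written $\LR(s,p)$, is the largest log-likelihood ratio attainable with $s$ of the $p$ covariates under the null model.

Theorem~3.1 of \citet{FZ} compares $2\LR(s,p)$ with a maximum $R_0^2(s,p)$ of dependent chi-squared variables. It bounds the Kolmogorov distance between them by a multiple of
\begin{equation}\label{old}
 \{s\log(\gamma_spn)\}^{7/8}n^{-1/8}+\gamma_s^{1/2}\{s\log(\gamma_spn)\}^2n^{-1/2},
\end{equation}
where $\gamma_s$ is the $s$-sparse condition number of the design. The first term comes from a Gaussian approximation of the score, and the second from a quadratic expansion of the likelihood.

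Gaussian approximation for a maximum of $N$ sums has advanced a great deal since then. \citet{CCKK22} reduced the requirement to $\log^5N=o(n)$. For unrestricted covariance matrices, \citet{GZ} obtained the rate $n^{-1/3}$ up to logarithms, and \citet{LM} and \citet{CCKK26} obtained $n^{-1/2}$ up to logarithms. \citet{HC} then proved the optimal bound for bounded summands, whose worst case is $n^{-1/2}\log^{3/2}N$. See also \citet{V26}, whose density bounds for degenerate Gaussian maxima are motivated in part by spurious correlations. A discretization of the sparse directions has $\log N\asymp s\log(pn)$. These theorems therefore lead to the condition $s^3\log^3p=o(n)$, even if one ignores the growth of the envelope of the summands. They also leave the second term of \eqref{old} untouched.

We show that the correct condition is
\begin{equation}\label{threshold}
 s^2\log^3p=o(n).
\end{equation}
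Theorem~\ref{upper} replaces \eqref{old} by $s\log^{3/2}(pn)n^{-1/2}$, with no condition number and with weaker assumptions on the response. Theorem~\ref{lower} gives a logistic model in which the approximation fails when $n\le cs^2\log^3(p/s)$.

Two ideas save the factor $s$. First, we apply Lindeberg's method to a convex functional of the likelihood process itself. This avoids a uniform approximation of the sample Gram matrices, and convexity makes a fourth-order expansion possible. Second, we represent the third moments of a sub-Gaussian vector by a matrix series whose Gaussian norm is $O(\sqrt{\log p})$. Skewness then costs a factor $\sqrt{\log p}$ in place of $\sqrt{s\log p}$.

Several tools come from earlier work. We use the convex comparison theorem of \citet{vH}. The representation of third moments rests on the coupling of \citet[Proposition~3.3]{HST}, which \citet{CS} have also applied to moment tensors. A two-stage interpolation that postpones the third-order term appears in \citet{GZ}, and multipliers that match third moments are familiar from \citet{M93}. Estimates for facet weights closely related to ours are central to the recent theorems for rectangles; see in particular the use of log-concavity in \citet[Section~2.1]{HC}. Our surface bound adapts the argument of \citet{N03}.

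\subsection{Structure of the paper}

Section~\ref{sec2} defines GOSF and puts it in a standard form. Section~\ref{sec3} states the results. Section~\ref{sec4} proves them in steps, using three lemmas whose proofs are in the appendix.

\subsection{Notations}

We write $|x|$ for the Euclidean norm of a vector and $\|x\|_0$ for the number of its nonzero entries. The spectral and nuclear norms of a matrix are $\|M\|$ and $\|M\|_*$. For a random variable, $\|\xi\|_q=(\E|\xi|^q)^{1/q}$ and $\|\xi\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}\|\xi\|_q$. The vector $G$ is $N(0,I_p)$ with density $\phi$, and is independent of everything else unless stated otherwise. The Laplacian is $\Delta$, and $\partial_u$ is the derivative in the direction $u$. Positive constants $c,C$ may change from line to line. They depend only on the constants $A_0,A_1$ introduced below.

\section{Goodness of spurious fit}\label{sec2}

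Let $(Y_i,X_i)$, $i\le n$, be independent copies of $(Y,X)\in\R\times\R^p$. In a generalized linear model with canonical link, cumulant function $b$ and dispersion one, the loss is $L_n(\beta)=\sum_i\{b(X_i^\T\beta)-Y_iX_i^\T\beta\}$, and
\[
 \LR(s,p)=L_n(0)-\inf_{\|\beta\|_0\le s}L_n(\beta).
\]
We work throughout under the null model $\beta^*=0$. Then $Y$ is independent of $X$, with mean $b'(0)$ and variance $\sigma_Y^2=b''(0)>0$.

Write $X=\Sigma^{1/2}U$, where $\Sigma=\E XX^\T$, and put
\[
 \varepsilon=\frac{Y-b'(0)}{\sigma_Y},\qquad
 \Lambda(u)=b\Big(\frac u{\sigma_Y}\Big)-b(0)-\frac{b'(0)u}{\sigma_Y}=\log\E e^{u\varepsilon}.
\]
Let $\Theta=\{\Sigma^{1/2}\beta:\|\beta\|_0\le s\}$. The substitution $\theta=\sigma_Y\sqrt n\,\Sigma^{1/2}\beta$ gives
\begin{equation}\label{standard}
 \LR(s,p)=\sup_{\theta\in\Theta}\cL(\theta),\qquad
 \cL(\theta)=\sum_{i=1}^n\Big\{\varepsilon_i\frac{U_i^\T\theta}{\sqrt n}-\Lambda\Big(\frac{U_i^\T\theta}{\sqrt n}\Big)\Big\}.
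\end{equation}
We study \eqref{standard} for independent $\varepsilon$ and $U$, without requiring $\Lambda$ to be the cumulant function of $\varepsilon$. This includes quasi-likelihoods such as least squares.

\section{Asymptotic distribution of goodness of spurious fit}\label{sec3}

\subsection{Preliminaries}

The assumption on the design is that of \citet{FZ}. The matrix $\Sigma$ may be singular.

\begin{condition}\label{c1}
The diagonal entries of $\Sigma$ equal one, and $X=\Sigma^{1/2}U$ with $\E UU^\T=I_p$ and $\|v^\T U\|_{\psi_2}\le A_0|v|$ for all $v\in\R^p$.
\end{condition}

Let $P_S$ be the orthogonal projection onto the span of the columns of $\Sigma^{1/2}$ indexed by $S$, and define
\[
 R_0=R_0(s,p)=\max_{|S|=s}|P_SG|=\sup\{u^\T G:u\in\Theta,\ |u|=1\}.
\]
If the submatrices $\Sigma_{SS}$ are invertible, this equals $\max_{|S|=s}|\Sigma_{SS}^{-1/2}(\Sigma^{1/2}G)_S|$, the variable used by \citet{FZ}. We want to bound
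\[
 \cK=\sup_{t\ge0}\big|\P\{2\LR(s,p)\le t\}-\P\{R_0^2(s,p)\le t\}\big|.
\]

\subsection{Generalized linear models}

\begin{condition}\label{c2}
We have $\E\varepsilon=0$, $\E\varepsilon^2=1$ and $\E\varepsilon^4\le A_1$. The function $\Lambda:\R\to(-\infty,\infty]$ is convex, and for some $\kappa'\in[-A_1,A_1]$,
\[
 |\Lambda(u)-u^2/2-\kappa'u^3/6|\le A_1u^4\qquad\text{for }|u|\le1/A_1.
\]
We write $\kappa=\E\varepsilon^3$.
\end{condition}

Every canonical exponential family with $0$ in the interior of its parameter space satisfies Condition~\ref{c2}, with $\kappa=\kappa'=b'''(0)/b''(0)^{3/2}$. More precisely, if $\E e^{|\varepsilon|/K}\le2$, then $A_1$ can be chosen to depend only on $K$. This covers the sub-Gaussian responses assumed by \citet{FZ}. It also covers Poisson responses, which are not sub-Gaussian.

\begin{theorem}\label{upper}
Assume Conditions~\ref{c1} and \ref{c2}. For all $n,p\ge3$ and $1\le s\le p$,
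\begin{equation}\label{main}
 \cK\le C\,\frac{s\log(pn)}{\sqrt n}\Big\{\sqrt{\log n}+(|\kappa|+|\kappa'|)\sqrt{\log p}\Big\},
\end{equation}
where $C$ depends only on $A_0$ and $A_1$. In particular, $\cK\le Cs\log^{3/2}(pn)/\sqrt n$.
\end{theorem}

The converse concerns logistic regression with a fixed offset, chosen so that $\P(Y=1)=1/3$ under the null.

\begin{theorem}\label{lower}
Let $b(u)=\log(2+e^u)$. There are absolute constants $c,C>0$ with the following property. If $p\ge Cs$ and $n\le cs^2\log^3(p/s)$, then some design satisfying Condition~\ref{c1} with $A_0\le C$ has $\cK\ge1/4$.
\end{theorem}

\begin{corollary}\label{iff}
Let $n\to\infty$, with $p=p_n\ge3$ and $s=s_n\le p^{1-\alpha}$ for a fixed $\alpha\in(0,1)$. Then $\cK\to0$ for every sequence of generalized linear models satisfying Conditions~\ref{c1} and \ref{c2} with bounded $A_0,A_1$ if and only if $s^2\log^3p=o(n)$.
\end{corollary}

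\begin{remark}
When $p$ is polynomial in $n$, the bound \eqref{old} allows $s$ up to $n^{1/7}$, and \eqref{main} allows $s$ up to $n^{1/2}$, apart from logarithms. For Gaussian responses and for logistic regression without offset, $\kappa=\kappa'=0$, so the weaker condition $s^2\log^2(pn)\log n=o(n)$ suffices.
\end{remark}

\begin{remark}
What we prove to be optimal is the range \eqref{threshold}, over the class of models in Corollary~\ref{iff}. If $p\ge Cs$ but $p=s^{1+o(1)}$, the two theorems match only up to logarithms. We give no lower bound for families with $\kappa=\kappa'=0$. For $s>1$ the designs in Theorem~\ref{lower} are ill conditioned, so a wider range may be possible under further assumptions on $\Sigma$.
\end{remark}

\subsection{Linear least squares regression}

For the loss $L_n(\beta)=\frac12\sum_i(Y_i-X_i^\T\beta)^2$, the statistic $\sigma_Y^{-2}\LR(s,p)$ has the form \eqref{standard} with $\varepsilon=Y/\sigma_Y$ and $\Lambda(u)=u^2/2$. Theorem~\ref{upper} therefore contains the following result, which does not need sub-Gaussian noise.

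\begin{corollary}\label{ls}
Assume Condition~\ref{c1}. Let $Y$ be independent of $X$, with mean zero, variance $\sigma_Y^2>0$ and $\E Y^4\le A_1\sigma_Y^4$. Then the Kolmogorov distance between the least squares statistic $2\LR(s,p)$ and $\sigma_Y^2R_0^2(s,p)$ satisfies \eqref{main} with $\kappa=\E Y^3/\sigma_Y^3$ and $\kappa'=0$.
\end{corollary}

\subsection{Multiplier bootstrap procedure}

Since $\Sigma$ is unknown, \citet{FZ} estimate the law of $R_0^2$ by the conditional law of
\[
 R_n^2=\sum_{i=1}^ne_i^2-\min_{\|\beta\|_0\le s}\sum_{i=1}^n(e_i-X_i^\T\beta)^2,
\]
where the $e_i$ are independent $N(0,1)$ variables, independent of the data. Their consistency result assumes $s\log(\gamma_spn)=o(n^{1/5})$.

\begin{proposition}\label{boot}
Under Condition~\ref{c1}, for $n,p\ge3$,
\[
 \E\sup_{t\ge0}\big|\P(R_n^2\le t\mid X_1,\dots,X_n)-\P(R_0^2\le t)\big|
 \le C\Big\{\frac{s^2\log^2(pn)\log n}{n}\Big\}^{1/6}.
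\]
\end{proposition}

Thus the bootstrap calibration of GOSF is asymptotically exact throughout the range \eqref{threshold}.

\section{Proofs}\label{sec4}

\subsection{Proof of Theorem~\ref{upper}}

Put $d=s\log(pn)$, and let $\epsilon_n$ be the right side of \eqref{main} without the constant $C$. We may assume that
\begin{equation}\label{small}
 d^2\log n\le c_0n
\end{equation}
for a sufficiently small $c_0$, since otherwise the bound is trivial. The only property of $\Theta$ that we use is that it is a union of at most $p^s$ nonzero subspaces of dimension at most $s$.

Gaussian concentration and a union bound give $\E R_0\le C\sqrt d$ and $\P(R_0^2>2t_1)\le1/n$ for some $t_1\le Cd$. Let $t_0=576\,d\log n/n$. Since $R_0$ dominates the absolute value of a standard normal variable, $\P(R_0^2\le2t_0)\le C\epsilon_n$. By monotonicity it suffices to prove
\begin{equation}\label{goal}
 |\P\{\LR(s,p)\le t\}-\P(R_0^2/2\le t)|\le C\epsilon_n\qquad\text{for }t_0\le t\le t_1.
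\end{equation}
Fix such a $t$ and set
\[
 \rho=4\sqrt t,\qquad\delta=\rho\sqrt{d\log n/n}.
\]
Then $n^{-1/2}\le\rho\le C\sqrt d$ and $\delta\le t/6$. In each subspace of $\Theta$, take a $\rho n^{-3}$-net of the ball of radius $\rho$. Let $\cN$ be the union of these nets and $\{0\}$. We can arrange that its cardinality $N$ satisfies $\log N\le Cd$.

\step{Step 1: Localization}
By a net argument and Chebyshev's inequality, with probability at least $1-C/n$,
\[
 \max_{i\le n}\sup_{u\in\Theta,\,|u|=1}|U_i^\T u|\le C\sqrt d,\qquad\sum_i\varepsilon_i^2\le2n.
\]
On this event, \eqref{small} gives $|U_i^\T\theta|/\sqrt n\le1/(2A_1)$ for all $\theta\in\Theta$ with $|\theta|\le\rho$. On this set of $\theta$, the process $\cL$ is therefore unchanged if we replace $\Lambda$ outside $[-1/(2A_1),1/(2A_1)]$ by its tangent lines at the endpoints. From now on $\Lambda$ denotes the modified function. It is convex, and for all $u\in\R$ and all subgradients $\Lambda'(u)$,
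\begin{equation}\label{Lam}
 0\le\Lambda(u)\le Cu^2,\qquad|\Lambda'(u)|\le C|u|,\qquad|\Lambda(u)-u^2/2-\kappa'u^3/6|\le Cu^4.
\end{equation}
On the same event, $\cL$ is Lipschitz with constant $C\sqrt{nd}\le n$ on the ball of radius $\rho$ in each subspace.

The variable $\Xi(\theta)=2\cL(\theta/2)-\cL(\theta)$ is the sum of the nonnegative terms $\Lambda(z_i)-2\Lambda(z_i/2)$, where $z_i=U_i^\T\theta/\sqrt n$. For $|\theta|\le\rho$, each term has mean $\{1+O(\rho/\sqrt n)\}|\theta|^2/(4n)$ and second moment at most $C|\theta|^4/n^2$. The lower tail inequality for sums of nonnegative variables gives $\P\{\Xi(\theta)<|\theta|^2/5\}\le e^{-cn}$. By a union bound over $\cN$ and the Lipschitz property, with probability at least $1-C/n$ we also have
\[
 \Xi(\theta)>\rho^2/16=t\qquad\text{for all }\theta\in\Theta\text{ with }|\theta|=\rho.
\]

Suppose now that $\cL\le t$ on $\{\theta\in\Theta:|\theta|\le\rho\}$, but that the original process exceeds $t$ at $a\theta$, where $\theta\in\Theta$, $|\theta|=\rho$ and $a>1$. Concavity along the ray gives $\cL(\theta)\ge\cL(\theta/2)$. Hence $\cL(\theta/2)\ge\Xi(\theta)>t$, a contradiction. So, with $T_n=\max_{\theta\in\cN\setminus\{0\}}\cL(\theta)$, and because $\rho n^{-2}\le\delta$,
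\begin{equation}\label{loc}
 \P(T_n\le t-\delta)-C/n\le\P\{\LR(s,p)\le t\}\le\P(T_n\le t)+C/n.
\end{equation}

\step{Step 2: Gaussian approximation}
The first lemma describes the third moments of the design.

\begin{lemma}\label{third}
Under Condition~\ref{c1}, there is a linear map $v\mapsto M(v)=\sum_jv_jM_j$ from $\R^p$ to the symmetric $p\times p$ matrices such that
\[
 \E(v^\T U)^3=v^\T M(v)v\quad\text{for all }v,\qquad\E\|M(G)\|\le C\sqrt{\log p}.
\]
\end{lemma}

The second lemma turns this into bounds for Gaussian probabilities.

\begin{lemma}\label{poly}
Let $K=\{x:u_l^\T x\le t_l,\ l\le N\}$, where the $u_l$ are nonzero.
\begin{itemize}
\item[(i)] For every seminorm $H$ on $\R^p$,
\[
 \P\{u_l^\T G\le t_l+H(u_l),\ l\le N\}\le\P(G\in K)+\E H(G).
\]
\item[(ii)] Under Condition~\ref{c1}, the function $g_K(x)=\P(x+G/\sqrt2\in K)$ satisfies
\[
 \sup_x|\E\,\partial_U^3g_K(x)|\le C\log(2N)\sqrt{\log p}.
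\]
\end{itemize}
\end{lemma}

For $x\in\R^p$, $w\in\R^{\cN}$ and $\sigma\ge0$, define
\[
 f(x;w)=\max_{\theta\in\cN}(\theta^\T x+w_\theta),\qquad f_\sigma(x;w)=\E f(x+\sigma G;w).
\]
Spatial derivatives of $f_\sigma$ are taken in $x$. Let $\lambda_\theta=n\E\Lambda(U^\T\theta/\sqrt n)$, and put
\[
 W=n^{-1/2}\sum_i\varepsilon_iU_i,\qquad
 q_i=\big(\Lambda(U_i^\T\theta/\sqrt n)-\lambda_\theta/n\big)_{\theta\in\cN},\qquad Q=\sum_iq_i.
\]
Then $\cL(\theta)=\theta^\T W-\lambda_\theta-Q_\theta$. The third lemma replaces $W$ by $G$ and removes $Q$ at the same time.

\begin{lemma}\label{comp}
In the setting above, there is a random vector $\bar Z$, independent of $U$, such that for every $w\in\R^{\cN}$,
\[
 \Big|\E f(W;w-Q)-\E f(G;w)-\frac{\kappa}{6\sqrt n}\E\,\partial_U^3f_{1/\sqrt2}(\bar Z;w)\Big|\le C\frac{\rho d^{3/2}\log n}{n}.
\]
\end{lemma}

Define $w^u$ by $w^u_0=u$ and $w^u_\theta=-\lambda_\theta$ for $\theta\ne0$. Let
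\[
 K_v=\{x:\theta^\T x\le v+\lambda_\theta\text{ for all }\theta\in\cN\setminus\{0\}\}.
\]
Then $f(W;w^u-Q)=\max(T_n,u)$ and
\[
 f(x;w^{u+\delta})-f(x;w^u)=\int_u^{u+\delta}1\{x\in K_v\}\,dv.
\]
Apply Lemma~\ref{comp} to $w^{u+\delta}$ and to $w^u$, and subtract. The difference of the cubic terms is controlled by Lemma~\ref{poly}(ii). For every $u$ we obtain
\begin{equation}\label{avg}
 \Big|\frac1\delta\int_u^{u+\delta}\{\P(T_n\le v)-\P(G\in K_v)\}\,dv\Big|
 \le C\frac{\rho d^{3/2}\log n}{n\delta}+C|\kappa|d\sqrt{\frac{\log p}{n}}\le C\epsilon_n.
\end{equation}

\step{Step 3: Completion of the proof}
Let $K_v^0$ be defined like $K_v$, with $|\theta|^2/2$ in place of $\lambda_\theta$. By \eqref{Lam}, Lemma~\ref{third} and \eqref{small}, for $\theta\in\cN$,
\[
 \big|\lambda_\theta-|\theta|^2/2\big|\le H(\theta)+C\rho^4/n\le H(\theta)+\delta,\qquad
 H(\theta):=\frac{|\kappa'|\rho^2}{6\sqrt n}\|M(\theta)\|.
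\]
The function $H$ is a seminorm with $\E H(G)\le C\epsilon_n$. Lemma~\ref{poly}(i) yields
\begin{equation}\label{cubic}
 \P(G\in K^0_{v-\delta})-C\epsilon_n\le\P(G\in K_v)\le\P(G\in K^0_{v+\delta})+C\epsilon_n.
\end{equation}

Next, for $0<v\le2t$,
\begin{equation}\label{incl}
 \{R_0^2/2\le v\}\subset\{G\in K_v^0\}\subset\{R_0^2/2\le v+\delta\}.
\end{equation}
The first inclusion holds because $R_0^2/2=\sup_\Theta(\theta^\T G-|\theta|^2/2)$. For the second, let the unit vector $u$ attain $R_0$, and let $\theta$ be a net point in the same subspace within $\rho n^{-3}$ of $\min(R_0,\rho)u$. Then
\[
 \theta^\T G-|\theta|^2/2=\tfrac12R_0^2-\tfrac12|\theta-R_0u|^2\ge\tfrac12R_0^2-\tfrac12\{(R_0-\rho)_++\rho n^{-3}\}^2.
\]
The right side is at least $R_0^2/2-\delta$ if $R_0\le\rho$, and it exceeds $2t$ if $R_0>\rho$.

Use \eqref{avg} with $u=t$ and $u=t-2\delta$, and combine it with \eqref{loc}, \eqref{cubic} and \eqref{incl}. The left side of \eqref{goal} is then at most $C\epsilon_n+\P(|R_0^2/2-t|\le3\delta)$.

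Finally, apply Lemma~\ref{poly}(i) to the seminorm $x\mapsto a\max_S|P_Sx|$ and to finite sets increasing to a dense set of unit vectors in $\Theta$. This gives
\begin{equation}\label{anti}
 \P(r<R_0\le r+a)\le a\E R_0\le Ca\sqrt d\qquad(r\in\R,\ a>0).
\end{equation}
Hence $\P(|R_0^2/2-t|\le3\delta)\le C\delta\sqrt{d/t}\le C\epsilon_n$, which proves \eqref{goal}. \qed

\subsection{Proof of Theorem~\ref{lower} and Corollary~\ref{iff}}

All constants in this subsection are absolute. We first prove the following claim, for a small $\epsilon>0$, a small $c_1>0$ and a large integer $r_0\ge1/\epsilon$.

\medskip\noindent\textit{Claim. Let $r\ge r_0$ be an integer, and let $p\ge s4^r$. There are a design with $A_0\le C$ and a number $t_*$ such that $\P(sr/2<R_0^2<t_*)\ge0.95$, while $\P\{2\LR(s,p)>t_*\}\ge0.4$ for every $n$ satisfying}
\begin{equation}\label{range}
 \max(sr/\epsilon,\ r^2)\le n\le c_1s^2r^3.
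\end{equation}

The construction forces every good fit to have a large component along one of a few fixed directions. We then place the skewness of the design in those directions.

\step{Step 1: The covariance}
Put $m=sr$ and $B=\lceil e^{\epsilon r}\rceil$. Choose $B$ disjoint blocks of $s+m$ coordinates in $\R^p$. Split block $k$ into a coordinate vector $\mathbf e_k$, a coordinate subspace $\mathcal A_k$ of dimension $s-1$, and coordinate subspaces $\mathcal E_{k1},\dots,\mathcal E_{ks}$ of dimension $r$. Choose vectors $a_{k1},\dots,a_{ks}$ that span $\mathcal A_k$ and sum to zero. For $\tau>0$, consider
\[
 v(k,j,\xi)=a_{kj}+\tau\Big(\xi+\frac{\sqrt m}{10s}\mathbf e_k\Big),\qquad k\le B,\quad j\le s,\quad\xi\in\{-1,1\}^r\subset\mathcal E_{kj}.
\]
We call $(k,j)$ the group of the vector. There are $Bs2^r\le p$ such vectors. List them as $v_1,\dots,v_p$, with repetitions, and put $X_l=v_l^\T U/|v_l|$, where $U$ is specified in Step~3. By polar decomposition, $X$ equals $\Sigma^{1/2}$ times an orthogonal transform of $U$. We may therefore take $\Theta$ to be the union of the spans of at most $s$ of the $v_l$.

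Each of these spans converges as $\tau\to0$. If a set contains one vector from each group of block $k$, call it complete. Its span converges to
\begin{equation}\label{complete}
 \mathcal A_k\oplus\R\big(\xi_1+\dots+\xi_s+\sqrt m\,\mathbf e_k/10\big).
\end{equation}
For any other set, the $a_{kj}$ of the groups that occur are linearly independent. Its span converges to the span of these $a_{kj}$ and of the differences $\xi-\xi'$ within groups. This limit is contained in the span of the $a_{kj}$ that occur and the $\mathcal E_{kj}$ of the groups that occur at least twice. There are at most $\binom{Bs+s}{s}\le(2eB)^s$ such containing spaces, each of dimension at most $s+m/2$.

\step{Step 2: The Gaussian maximum}
Let $R_{(k)}$ be the largest norm of the projection of $G$ onto a space \eqref{complete} of block $k$, and let $R=\max_kR_{(k)}$ be attained at $\hat k$. We use Gaussian concentration, together with $\sqrt{1/2}<0.71$ and $\sqrt{2/\pi}/\sqrt{1.01}>0.79$. If $\epsilon$ is small and $r_0$ is large, then with probability at least $0.99$ the following all hold:
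\begin{itemize}
\item the projection of $G$ onto each containing space of Step~1 has norm at most $0.75\sqrt m$;
\item $R\ge0.78\sqrt m$, as is seen by matching the $\xi_j$ to the signs of $G$ in one block;
\item for every $k$, the projections of $G$ onto $\mathcal A_k$ and onto block $k$ have norms at most $0.1\sqrt m$ and $2\sqrt m$.
\end{itemize}
On this event $R_0\to R$ as $\tau\to0$. Let $\hat\theta$ be the projection that attains $R$, so that $\hat\theta^\T G=|\hat\theta|^2=R^2$. Write $\hat\theta=x\mathbf e_{\hat k}+yu$, where $y\ge0$ and $u$ is a unit vector orthogonal to $\mathbf e_{\hat k}$. The component of $\hat\theta$ on the line in \eqref{complete} has norm at least $0.77\sqrt m$. Hence
\begin{equation}\label{xy}
 c\sqrt m\le|x|\le2\sqrt m,\qquad c\sqrt m\le y\le2\sqrt m.
\end{equation}

The gradient of $R$ is a unit vector in block $\hat k$, and $\hat k$ is uniformly distributed. Let $G_\varrho$ be a $\varrho$-correlated copy of $G$. The Gaussian covariance identity and hypercontractivity, used as in \citet{C14}, give
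\[
 \operatorname{Var}(R)=\int_0^1\E\,\nabla R(G)^\T\nabla R(G_\varrho)\,d\varrho
 \le\int_0^1\P\{\hat k(G)=\hat k(G_\varrho)\}\,d\varrho
 \le\int_0^1B^{1-\frac2{1+\varrho}}\,d\varrho\le\frac2{\epsilon r}.
\]
By Chebyshev's inequality, there is a $t_*$ such that, with probability at least $0.98$, the properties listed above hold together with
\begin{equation}\label{window}
 t_*-C\sqrt{s/\epsilon}\le R^2<t_*.
\end{equation}
The map $G\mapsto-G$ preserves this event and changes the sign of $x$. With probability at least $0.49$ we therefore also have $x<0$.

\step{Step 3: The likelihood ratio}
Let the $\mathbf e_k$-coordinate of $U_i$ be $\zeta_{ki}\sim N(0,1)$. Let the other coordinates in block $k$ be $h_{ki}Z_{ki}$, where $Z_{ki}$ is a standard normal vector and $h_{ki}=\{1+\frac12\operatorname{sgn}(\zeta_{ki})\}^{1/2}$. Coordinates outside the blocks are standard normal, and all these normal variables are independent. Then $\E UU^\T=I_p$, and conditioning on the $\zeta$'s shows that $A_0\le C$. The standardized response takes the values $\sqrt2$ and $-1/\sqrt2$. We have $\kappa=1/\sqrt2$ and $\Lambda(z)\le z^2/2+\kappa z^3/6+Cz^4$ for all $z$.

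Put $\nu_0^2=n^{-1}\sum_i\varepsilon_i^2$ and $\nu_k^2=n^{-1}\sum_i\varepsilon_i^2h_{ki}^2$. We construct $G$ on the blocks from $W=n^{-1/2}\sum_i\varepsilon_iU_i$, by dividing each $\mathbf e_k$-coordinate by $\nu_0$ and the rest of block $k$ by $\nu_k$. Conditioning on $\varepsilon$ for the former coordinates, and on $(\varepsilon,\zeta)$ for the latter, shows that $G$ is exactly standard normal.

Write $k=\hat k$, and let $\chi\in\R^n$ be the unit vector with entries $\varepsilon_ih_{ki}/(\nu_k\sqrt n)$. Given $(\varepsilon,\zeta,G)$, the vector $(u^\T Z_{ki})_{i\le n}$ is standard normal conditioned on having inner product $u^\T G$ with $\chi$. It can thus be written as $z+(u^\T G-\chi^\T z)\chi$, where $z\sim N(0,I_n)$ is independent of $(\varepsilon,\zeta,G)$. Consequently
\[
 V_i:=U_i^\T\hat\theta=x\,\zeta_{ki}+y\,h_{ki}z_i+y'\,\varepsilon_ih_{ki}^2,\qquad y'=\frac{y(u^\T G-\chi^\T z)}{\nu_k\sqrt n}.
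\]
With probability at least $0.99$ we have $|\chi^\T z|\le3$. On the event of Step~2 this gives $|y'|\le Cm/\sqrt n\le C\sqrt{\epsilon m}$.

For each fixed $k$, the triples $(\zeta_{ki},h_{ki}z_i,\varepsilon_ih_{ki}^2)$, $i\le n$, are i.i.d.\ and sub-Gaussian, with centered and uncorrelated entries. Also $\E\,\zeta_{ki}h_{ki}^2z_i^2=(2\pi)^{-1/2}$. By a union bound, with probability at least $0.99$ the following hold for all $k\le B$.
\begin{itemize}
\item The empirical second moments of the triple, as well as $\nu_0^2$ and $\nu_k^2$, are within $C\sqrt{\epsilon r/n}$ of their means. This is Bernstein's inequality.
\item The empirical third and fourth moments are within $C(\sqrt{\log B/n}+\log^2B/n)\le C\sqrt\epsilon$ of their means. This is its version for tails $e^{-c\sqrt t}$ \citep[Theorem~3.1]{KC}.
\end{itemize}
Since $r\le m\le\epsilon n$, on the intersection of these events we get
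\begin{align*}
 \hat\theta^\T W&=R^2+O\big(\sqrt{\epsilon m^3/n}\big),& n^{-1}\sum_iV_i^2&=R^2+O\big(\sqrt{\epsilon m^3/n}\big),\\
 n^{-1}\sum_iV_i^3&=\frac{3xy^2}{\sqrt{2\pi}}+O\big(\sqrt{\epsilon m^3}\big),& n^{-1}\sum_iV_i^4&=O(m^2).
\end{align*}
The implied constants, and those in \eqref{xy}, do not depend on $\epsilon$. So if $\epsilon$ is small, with probability at least $0.47$,
\[
 2\cL(\hat\theta)\ge R^2-\frac{\kappa xy^2}{\sqrt{2\pi n}}-C\sqrt{\frac{\epsilon m^3}{n}}\ge R^2+c\sqrt{\frac{m^3}{n}}\ge R^2+c\sqrt{\frac s{c_1}}.
\]
By \eqref{window}, this exceeds $t_*$ if $c_1$ is small compared with $\epsilon$.

The process $\cL$ is continuous and does not depend on $\tau$, and $\hat\theta$ is a limit of points of $\Theta$ as $\tau\to0$. Hence $\liminf_{\tau\to0}\LR(s,p)\ge\cL(\hat\theta)$. Only finitely many $n$ satisfy \eqref{range}, so Fatou's lemma proves the claim for a small enough $\tau$.

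\step{Step 4: Completion of the proof}
Let $C_*$ be a large constant. If $n\le C_*s$, take $r=\max(r_0,\lceil5C_*\rceil)$. Then $2\LR(s,p)\le2n\log3<sr/2$, so $\cK\ge0.95$. If $n>C_*s$, take $r=\max[r_0,\lceil\{n/(c_1s^2)\}^{1/3}\rceil]$. Then \eqref{range} holds when $C_*$ is large, so $\cK\ge0.35$. In both cases the hypotheses of Theorem~\ref{lower}, with $C$ large and $c$ small, ensure $p\ge s4^r$. This proves the theorem.

We turn to the corollary. By considering $s\le n^{1/4}$ and $p\ge s>n^{1/4}$ separately, we see that \eqref{threshold} implies $s^2\log^3(pn)=o(n)$. Sufficiency thus follows from Theorem~\ref{upper}.

If \eqref{threshold} fails, then along a subsequence $p/s\to\infty$ and $n=O\{s^2\log^3(p/s)\}$. For the terms with $n\le cs^2\log^3(p/s)$, apply Theorem~\ref{lower}. For the others, choose $r\asymp\log(p/s)$ such that $s4^r\le p$ and $n_*:=c_1s^2r^3\le n$. Multiply the design of the claim by $J/\sqrt{\E J}$, where $J$ is an independent Bernoulli variable with mean $n_*/(2n)$. This mean is bounded away from zero, so $A_0$ stays bounded, and $\Sigma$ is unchanged. Zero rows and a common scale factor do not affect the likelihood ratio. With probability tending to one, the number of nonzero rows lies in the range \eqref{range}. Hence $\cK\ge0.35-o(1)$. \qed

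\subsection{Proof of Proposition~\ref{boot}}

Put $\bar\epsilon=s\log(pn)\sqrt{\log n/n}$, which we may assume to be at most one. Let $F$ be the distribution function of $R_0^2$. Let $\tilde F$ be the conditional distribution function of $R_n^2$ given $(X_i,|e_i|)_{i\le n}$. Corollary~\ref{ls} gives $|\E\tilde F(t)-F(t)|\le C\bar\epsilon$.

Let $\zeta_i,\zeta_i'$ be independent random signs. Then $\E\tilde F(t)^2$ is the probability that the two statistics formed with the multipliers $\zeta_ie_i$ and $\zeta_i'e_i$ are both at most $t$. Their maximum is twice the statistic \eqref{standard} with noise $e_i$, function $\Lambda(u)=u^2/2$, design $(\zeta_iU_i,\zeta_i'U_i)\in\R^{2p}$ and index set $(\Theta\times\{0\})\cup(\{0\}\times\Theta)$. This design is isotropic and sub-Gaussian, and the index set is a union of at most $(2p)^s$ subspaces. The proof of Theorem~\ref{upper} applies and gives $|\E\tilde F(t)^2-F(t)^2|\le C\bar\epsilon$.

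Thus $\E\{\tilde F(t)-F(t)\}^2\le C\bar\epsilon$ for every $t$. By Jensen's inequality, the same holds when we condition on the $X_i$ only. The function $F$ is continuous by \eqref{anti}. Evaluating at its quantiles of orders $1/k,\dots,(k-1)/k$ and using monotonicity bounds the expected supremum by $1/k+\sqrt{Ck\bar\epsilon}$. Take $k=\lceil\bar\epsilon^{\,-1/3}\rceil$. \qed

\appendix
\section{Appendix}

We use two facts repeatedly. The first is Theorem~1.1 of \citet{vH}: if $Z$ is centered and $\|v^\T Z\|_{\psi_2}\le K|v|$ for all $v$, then $\E\varphi(Z)\le\E\varphi(CKG)$ for every convex $\varphi:\R^p\to\R$, with an absolute constant $C$. Applying this to $U$ times a random sign, we obtain a constant $C_0=C_0(A_0)$ such that
\begin{equation}\label{dom}
 \E\varphi(U)\le2\E\varphi(C_0G)\qquad\text{for every convex }\varphi\ge0.
\end{equation}

For the second, call a smooth function $g=e^{-V}$ \emph{admissible} if $V\ge0$ and $0\preceq\nabla^2V\preceq I_p$. If $F$ is a convex set of dimension $p$ or $p-1$, equipped with Lebesgue measure of that dimension, then $g(x)=\int_F\phi(z-x)\,dz$ is admissible. Indeed, $g\le1$, the function $V$ is convex by Pr\'ekopa's theorem, and $I_p-\nabla^2V$ is a covariance matrix. Moreover,
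\begin{equation}\label{grad}
 D\ge0\text{ and }\nabla^2D\preceq I_p\quad\text{imply}\quad|\nabla D|^2\le2D,
\end{equation}
as is seen by evaluating $D$ at $x-\nabla D(x)$.

\subsection{Proof of Lemma~\ref{third}}

It suffices to find a representation with $\sum_j|M_jv|^2\le C|v|^2$ for all $v$. The last assertion then follows from the bound $\E\|\sum_jG_jM_j\|\le\{2\|\sum_jM_j^2\|\log(2p)\}^{1/2}$ \citep[Theorem~4.1.1]{T15}.

Let $\mu=\E U$, so that $|\mu|\le1$. We have
\[
 \E(v^\T U)^3=\E\{v^\T(U-\mu)\}^3+(v^\T\mu)\,v^\T\{3\operatorname{Cov}(U)+\mu\mu^\T\}v,
\]
and the last term has the required form. It remains to treat $\xi=c(U-\mu)$, where $c$ is chosen so that $\E\varphi(2\xi)\le\E\varphi(G)$ for every convex $\varphi$. Conditional expectations of $\xi$ on finite partitions inherit this property and approximate $\xi$ in $L^3$. By compactness of bounded sets of matrices, we may assume that $\xi$ takes finitely many values $x_l$, with probabilities $p_l>0$.

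We recall the coupling of \citet{HST}, with a proof for completeness. Consider
\[
 \Phi\big((\alpha_l,v_l)_l\big)=\E\log\sum_lp_le^{\alpha_l+v_l^\T G}-\sum_lp_l(\alpha_l+v_l^\T x_l).
\]
Adding a common pair $(\alpha,v)$ to all the $(\alpha_l,v_l)$ leaves $\Phi$ unchanged, so we may impose $\sum_lp_l(\alpha_l,v_l)=0$. Then $\varphi(x)=\max_l(\alpha_l+v_l^\T x)$ is nonnegative, and $\E\varphi(G)>0$ unless all the parameters vanish. Also $2\sum_lp_lv_l^\T x_l\le\E\varphi(2\xi)\le\E\varphi(G)$. Hence $\Phi\ge\frac12\E\varphi(G)+\log\min_lp_l$. By homogeneity, $\Phi$ is coercive and has a minimizer.

At the minimizer, the log-concave functions $\omega_l(x)=p_le^{\alpha_l+v_l^\T x}/\sum_jp_je^{\alpha_j+v_j^\T x}$ satisfy $\E\omega_l(G)=p_l$ and $\E G\omega_l(G)=p_lx_l$. Couple $\xi$ and $G$ by $\P(\xi=x_l\mid G)=\omega_l(G)$, and put $Z=G-\xi$. Then $\E(Z\mid\xi)=0$. By the inequality of \citet{BL}, for smooth $h$,
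\begin{equation}\label{poinc}
 \operatorname{Var}\{h(Z)\mid\xi\}\le\E\{|\nabla h(Z)|^2\mid\xi\}.
\end{equation}
In particular, $\Omega=\operatorname{Cov}(Z\mid\xi)\preceq I_p$.

Expanding $0=\E(v^\T\xi+v^\T Z)^3$ gives $\E(v^\T\xi)^3=v^\T M(v)v$, where
\[
 M_j=-3\E(\xi_j\Omega)-\E(Z_jZZ^\T).
\]
Since $\E\xi\xi^\T\preceq I_p$, Bessel's inequality gives $\sum_j|\E(\xi_j\Omega v)|^2\le\E|\Omega v|^2\le|v|^2$. The quantity $\sum_j|\E(Z_jZZ^\T)v|^2$ is the squared Frobenius norm of $\E\{(v^\T Z)ZZ^\T\}$. For a symmetric matrix $A$ of Frobenius norm one, \eqref{poinc} gives
\[
 |\E\{(v^\T Z)Z^\T AZ\mid\xi\}|\le|v|\operatorname{Var}(Z^\T AZ\mid\xi)^{1/2}\le2|v|.
\]
So this Frobenius norm is at most $2|v|$, and $\sum_j|M_jv|^2\le25|v|^2$. \qed

\subsection{Proof of Lemma~\ref{poly}}

(i) Normalize the $u_l$ to unit length. Suppose that $K$ has nonempty interior, and discard redundant inequalities. Let $F_l$ be the facets and $\mu_l=\int_{F_l}\phi$. We claim that
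\begin{equation}\label{surf}
 \sum_lH(u_l)\mu_l\le\E H(G).
\end{equation}
For each $l$ with $H(u_l)>0$, choose $b_l$ such that $b_l^\T u_l=H(u_l)$ and $b_l^\T x\le H(x)$ for all $x$. Let $\Pi_l$ be the set of points $z=x+\tau b_l$ with $\tau>0$ and $x$ in the relative interior of $F_l$. Such a point satisfies $u_l^\T z-t_l=\tau H(u_l)$, and $u_j^\T z-t_j<\tau H(u_j)$ for $j\ne l$. The sets $\Pi_l$ are therefore disjoint. Integrating $-\partial_{b_l}\phi$ along the rays gives
\[
 H(u_l)\mu_l=\int_{\Pi_l}b_l^\T z\,\phi(z)\,dz\le\int_{\Pi_l}H(z)\phi(z)\,dz.
\]
Summing over $l$ proves \eqref{surf}.

The Gaussian measure of $\{x:u_l^\T x\le t_l+\tau H(u_l),\ l\le N\}$ is Lipschitz in $\tau$. For almost every $\tau$, its derivative is the left side of \eqref{surf} for that polyhedron, or zero if the interior is empty. Integration over $0\le\tau\le1$ proves (i).

(ii) We may assume that $K$ has nonempty interior. Let $g(x)=\P(x+G\in K)=e^{-V(x)}$. Since $V$ is convex, \eqref{grad} gives
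\[
 \|\nabla^2g\|_*\le g|\nabla V|^2+g\Delta V=2g|\nabla V|^2-\Delta g\le4Ve^{-V}-\Delta g\le2-\Delta g.
\]
By translating $K$, it suffices to bound this at the origin. There the divergence theorem gives $-\Delta g(0)=\sum_lt_l\mu_l$. Put $\ell=\sqrt{2\log(2N)}$. Inequality \eqref{surf} with $H(x)=\max_l|u_l^\T x|$ gives $\sum_l\mu_l\le\ell$, so the terms with $t_l\le\ell$ contribute at most $\ell^2$. The others contribute at most $\ell$, because $\mu_l\le e^{-t_l^2/2}$. After rescaling, we conclude that $\tilde g(x)=\P(x+G/2\in K)$ satisfies $\sup_x\|\nabla^2\tilde g(x)\|_*\le C\log(2N)$.

Now $g_K(x)=\E\tilde g(x+G/2)$. By Lemma~\ref{third} and Gaussian integration by parts,
\[
 \E\,\partial_U^3g_K(x)=\sum_j\partial_j\operatorname{tr}\{M_j\nabla^2g_K(x)\}=2\E\operatorname{tr}\{M(G)\nabla^2\tilde g(x+G/2)\}.
\]
The absolute value is at most $C\log(2N)\,\E\|M(G)\|$. \qed

\subsection{Two estimates for a single observation}

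We keep the setting of Lemma~\ref{comp}. Put $\omega=(nN)^{-10}$, so that $\log(1/\omega)\le Cd$. The map $\sigma\mapsto f_\sigma(x;w)$ is convex and nondecreasing, and
\begin{equation}\label{heat}
 \frac{\partial f_\sigma}{\partial\sigma}=\sigma\Delta f_\sigma\le\E\max_{\theta\in\cN}\theta^\T G\le C\rho\sqrt d.
\end{equation}
In particular, $\sigma\Delta f_\sigma$ is nondecreasing in $\sigma$.

\begin{lemma}\label{adm}
Let $g$ be admissible. For all $x\in\R^p$ and $a\in\R$,
\begin{equation}\label{adm1}
 |\nabla g(x)|\le C\{\sqrt d\,g(x)+\omega\},\qquad\|g(x+aU)\|_2\le2g(x)^{1-Ca^2}.
\end{equation}
There is a constant $C_1=C_1(A_0)$ such that, for $|a|\le c/\sqrt d$,
\begin{equation}\label{adm2}
 \|g(x+aU)-g(x)-aU^\T\nabla g(x)\|_2\le C_1\{g(x)-\E g(x+C_0aG)\}+C\{a^2d\,g(x)+\omega\}.
\end{equation}
\end{lemma}

The first term on the right of \eqref{adm2} may have either sign. We keep it in this form because it can be summed exactly over cells and faces.

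\begin{proof}
Write $g=e^{-V}$ and $m=-\nabla V(x)$, so that $|m|^2\le2V(x)$ by \eqref{grad}. Then
\[
 g(x+y)=g(x)e^{m^\T y-D(y)},
\]
where $D$ is nonnegative and convex with $\nabla^2D\preceq I_p$. This and the sub-Gaussian property give \eqref{adm1}. If $g(x)\le\omega^2$, then the left side of \eqref{adm2} and $\E g(x+C_0aG)$ are both at most $C\omega$, so \eqref{adm2} holds.

Otherwise $|m|^2\le Cd$, and we choose $c$ so that $C_0|a||m|\le1$. The remainder divided by $g(x)$ equals
\[
 (e^{am^\T U}-1-am^\T U)-e^{am^\T U}(1-e^{-D(aU)}).
\]
Its $L^2$ norm is at most $Ca^2d+C\min\{1,\|D(aU)\|_4\}$. Let $D_*$ be a median of $D(C_0aG)$. By \eqref{grad}, $\sqrt D$ is $1$-Lipschitz. So \eqref{dom} and Gaussian concentration give
\[
 \|D(aU)\|_4\le2\|D(C_0aG)\|_4\le C(D_*+a^2).
\]
With probability at least $1/4$, both $D(C_0aG)\ge D_*$ and $C_0am^\T G\ge-1$. Therefore
\[
 c\min(1,D_*)\le\E\,e^{C_0am^\T G}(1-e^{-D(C_0aG)})\le1+Ca^2d-\frac{\E g(x+C_0aG)}{g(x)}.
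\]
Combining these bounds proves \eqref{adm2}.
\end{proof}

Let $h_\theta=\Lambda(U^\T\theta/\sqrt n)$, $\bar h=\E h$ and $q=h-\bar h$. By \eqref{Lam}, $\|h_\theta\|_2\le C\rho^2/n$.

\begin{lemma}\label{one}
Let $\sigma^2\ge d/n$, and let $(x,w)$ be an integrable random pair independent of $(U,\varepsilon)$. Suppose that $\Gamma\ge\rho\sqrt d$ and that $\E\Delta f_{\sigma'}(x;w+w')\le\Gamma$ for all $\sigma'\ge\sigma$ and all deterministic $w'$.
\begin{itemize}
\item[(i)] For every $a\in\R$,
\[
 \Big|\E f_\sigma(x+aU;w)-\sum_{j=0}^3\frac{a^j}{j!}\E\,\partial_U^jf_\sigma(x;w)\Big|\le C\Gamma\Big(\frac{a^4d}{\sigma^2}+\frac{a^2}{n^5}\Big).
\]
This holds for any vector $U$ with $\E UU^\T=I_p$, with $C$ depending on its sub-Gaussian constant.
\item[(ii)] We have
\[
 \big|\E f_\sigma(x+\varepsilon U/\sqrt n;w-q)-\E f_\sigma(x+\varepsilon U/\sqrt n;w)\big|\le C\frac{\Gamma d}{n^2}\Big(\frac1{\sigma^2}+\log n\Big).
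\]
\end{itemize}
\end{lemma}

\begin{proof}
We condition on $(x,w)$ and average at the end. Put $a_*=c\sigma/\sqrt d$, with $c$ from Lemma~\ref{adm}, and $\sigma_a^2=\sigma^2+C_0^2a^2$.

(i) The function $f(\cdot\,;w)$ is affine on convex cells indexed by points $\theta\in\cN$. Across the $(p-1)$-dimensional face $F$ between the cells of $\theta$ and $\theta'$, its gradient jumps by $\theta-\theta'=\ell_Fe_F$. Here $e_F$ is a unit normal of $F$ and $0<\ell_F\le2\rho$. Therefore
\[
 \nabla^2f_\sigma(x)=\sigma^{-1}\sum_F\ell_F\,g_F(x)\,e_Fe_F^\T,\qquad g_F(x)=\int_{F/\sigma}\phi(z-x/\sigma)\,dz.
\]
There are at most $N^2$ faces, and each $g_F(\sigma\,\cdot)$ is admissible. For $\Psi(a)=\E_Uf_\sigma(x+aU)$ we get
\[
 \Psi''(a)=\sigma^{-1}\sum_F\ell_F\,\E_U\{(e_F^\T U)^2g_F(x+aU)\},\qquad\Psi''(0)=\Delta f_\sigma(x).
\]
By \eqref{adm1},
\begin{equation}\label{Psi3}
 |\Psi'''(0)|\le C\sqrt d\,\sigma^{-1}\{\Delta f_\sigma(x)+\rho n^{-5}\}.
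\end{equation}

Let $|a|\le a_*$. Apply the Cauchy--Schwarz inequality and \eqref{adm2} to each face. The first terms on the right of \eqref{adm2} add up to a positive constant times
\[
 \Delta f_\sigma(x)-\Delta f_{\sigma_a}(x)\le(1-\sigma/\sigma_a)\Delta f_\sigma(x)\le Ca^2\sigma^{-2}\Delta f_\sigma(x),
\]
where we used the monotonicity of $\sigma\Delta f_\sigma$. Hence
\begin{equation}\label{Psi2}
 |\Psi''(a)-\Psi''(0)-a\Psi'''(0)|\le C\{a^2d\sigma^{-2}\Delta f_\sigma(x)+\rho n^{-5}\}.
\end{equation}
Integrating twice proves (i) for $|a|\le a_*$.

For $|a|>a_*$, convexity, \eqref{dom} and \eqref{heat} give
\[
 0\le\Psi(a)-\Psi(0)-a\Psi'(0)\le2\{f_{\sigma_a}(x)-f_\sigma(x)\}=\int_{\sigma^2}^{\sigma_a^2}\Delta f_{\sqrt v}(x)\,dv.
\]
The mean of the right side is at most $Ca^2\Gamma\le C\Gamma a^4d/\sigma^2$. The means of $a^2\Psi''(0)$ and $|a^3\Psi'''(0)|$ obey the same final bound, by \eqref{Psi3}. This proves (i).

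(ii) Condition also on $a=\varepsilon/\sqrt n$, and put $y=x+aU+\sigma G$. Let $w^\circ$ be either $w$ or $w+\bar h$. Let $\hat\theta$ be the almost surely unique maximizer in $f(y;w^\circ)$. Then $\P(\hat\theta=\theta\mid U)=g_\theta(x+aU)$, where $g_\theta(x)$ is the probability that $x+\sigma G$ lies in the cell of $\theta$. Each $g_\theta(\sigma\,\cdot)$ is admissible or zero, and $\sum_\theta g_\theta\equiv1$.

By the Cauchy--Schwarz inequality, for $z\ge0$,
\begin{equation}\label{tail}
 \P(|U^\T\hat\theta|>\rho z)\le Ce^{-cz^2}\sum_\theta\|g_\theta(x+aU)\|_2\le Ce^{-cz^2}N^{Ca^2/\sigma^2}.
\end{equation}
The last step uses \eqref{adm1} and H\"older's inequality if $Ca^2/\sigma^2<1$, and $g_\theta\le1$ otherwise. In particular,
\begin{equation}\label{crude}
 \E h_{\hat\theta}+\E\bar h_{\hat\theta}\le C\rho^2n^{-1}(1+a^2d/\sigma^2).
\end{equation}

Let $L=\sum_\theta\E\{q_\theta\,U^\T\nabla g_\theta(x)\}$. This number does not depend on $a$, and $|L|\le C\rho^2\sqrt d/(n\sigma)$ by \eqref{adm1}. We have
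\[
 |\E q_{\hat\theta}-aL|\le C\rho^2n^{-1}(a^2d/\sigma^2+n^{-5}).
\]
For $|a|>a_*$ this follows from \eqref{crude}. For $|a|\le a_*$ it follows from $\E q_{\hat\theta}=\sum_\theta\E q_\theta g_\theta(x+aU)$, from $\E q_\theta=0$, and from \eqref{adm2}, whose first terms now add up to zero. Since $\E\varepsilon=0$, after averaging over $\varepsilon$ we get
\begin{equation}\label{linear}
 |\E q_{\hat\theta}|\le C\rho^2n^{-2}(d/\sigma^2+1).
\end{equation}
With $w^\circ=w$ we have $f(y;w-q)\ge f(y;w)-q_{\hat\theta}$. As $\rho^2\le C\Gamma$, this gives one side of (ii).

For the other side, take $w^\circ=w+\bar h$. Since $f(y;w)\ge f(y;w^\circ)-\bar h_{\hat\theta}$,
\[
 f(y;w-q)-f(y;w)\le-q_{\hat\theta}+\mathcal R,\qquad\mathcal R:=f(y;w^\circ-h)-f(y;w^\circ)+h_{\hat\theta}\le h_{\hat\theta}.
\]
Put $\gamma=\Lambda'(U^\T\hat\theta/\sqrt n)/\sqrt n$. Convexity of $\Lambda$ gives $h_\theta\ge h_{\hat\theta}+\gamma U^\T(\theta-\hat\theta)$ for all $\theta$. Hence
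\[
 \mathcal R\le f(y-\gamma U;w^\circ)-f(y;w^\circ)+\gamma U^\T\hat\theta.
\]
As a function of $\gamma$, the right side is nonnegative, convex and zero at the origin. So on the event $\{|\gamma|\le A\}$,
\begin{equation}\label{second}
 \mathcal R\le f(y+AU;w^\circ)+f(y-AU;w^\circ)-2f(y;w^\circ).
\end{equation}
Take $A=C\rho\sqrt{\log n}/n$ with $C$ large. Then $A\le a_*/2$, by \eqref{small} and $\sigma^2\ge d/n$.

Suppose that $|a|\le a_*/2$. The right side of \eqref{second} is nonnegative. By \eqref{Psi3} and \eqref{Psi2} applied with $w^\circ$, its mean is at most $CA^2\{\Delta f_\sigma(x;w^\circ)+\rho\}$. Since $|\gamma|\le C|U^\T\hat\theta|/n$, \eqref{tail} also gives $\E h_{\hat\theta}1\{|\gamma|>A\}\le C\rho^2/n^2$. If instead $|a|>a_*/2$, then \eqref{crude} gives $\E\mathcal R\le C\rho^2a^2d/(n\sigma^2)$. Averaging over $(\varepsilon,x,w)$, we find
\[
 \E\mathcal R\le C\rho^2n^{-2}(\Gamma\log n+d/\sigma^2+1).
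\]
Together with \eqref{linear} and $\rho^2\le C\min(d,\Gamma)$, this proves (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{comp}}

Let $\eta_i$ be two-point variables with mean $0$, variance $1/2$ and third moment $\kappa$. They are bounded by $C$. Let $G_i$ be standard normal vectors, with all these variables independent of each other and of the data. The vector $U_i^*=\eta_iU_i+G_i/\sqrt2$ is centered, isotropic and sub-Gaussian. It has the same moments as $\varepsilon_iU_i$ up to order three.

\step{Step 1: Replacement with three matching moments}
For $0\le k\le n$ and $v\ge0$, put
\[
 H_k(v,w)=\E f_{\sqrt v}\Big(n^{-1/2}\sum_{i\le k}U_i^*+n^{-1/2}\sum_{i>k}\varepsilon_iU_i;\ w-\sum_{i>k}q_i\Big).
\]
The sum in $H_n$ has a Gaussian component of variance $1/2$, so \eqref{heat} gives
\begin{equation}\label{Hn}
 0\le\partial H_n(v,w)/\partial v\le C\rho\sqrt d.
\end{equation}
Let $v_0=C_2d/n$ for a large constant $C_2$, and define
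\[
 \cD=\sup\{|H_k(v,w)-H_n(v,w)|:\ 0\le k\le n,\ v\ge v_0,\ w\in\R^{\cN}\}.
\]
This is finite because $f$ is Lipschitz in $(x,w)$.

Fix $k\ge1$, $v\ge v_0$ and $w$. Put $\sigma_k^2=v+(k-1)/(2n)$ and
\[
 x_k=n^{-1/2}\sum_{i<k}\eta_iU_i+n^{-1/2}\sum_{i>k}\varepsilon_iU_i,\qquad w_k=w-\sum_{i>k}q_i.
\]
The pair $(x_k,w_k)$ is independent of the variables with index $k$, and
\[
 H_{k-1}(v,w)=\E f_{\sigma_k}(x_k+\varepsilon_kU_k/\sqrt n;w_k-q_k),\qquad
 H_k(v,w)=\E f_{\sigma_k}(x_k+U_k^*/\sqrt n;w_k).
\]

To find a valid $\Gamma$ for Lemma~\ref{one}, let $J(\sigma)=\E f_\sigma(x_k;w_k)$. For $\sigma\ge\sigma_k$, put $v'=\sigma^2-(k-1)/(2n)\ge v_0$. Jensen's inequality gives $J(3\sigma)\le H_k(v'+8\sigma^2,w)$. Convex comparison for $U_k^*$ gives $H_k(v',w)\le J(\sqrt{\sigma^2+C/n})\le J(2\sigma)$. By convexity of $J$ and \eqref{Hn},
\[
 \sigma^2\E\Delta f_\sigma(x_k;w_k)=\sigma J'(\sigma)\le J(3\sigma)-J(2\sigma)\le2\cD+C\sigma^2\rho\sqrt d.
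\]
This is uniform in $w$, so we may take $\Gamma=C(\rho\sqrt d+\cD/\sigma_k^2)$.

Remove $q_k$ by Lemma~\ref{one}(ii). Then apply Lemma~\ref{one}(i) to $U_k$ with $a=\varepsilon_k/\sqrt n$, and to $U_k^*$ with $a=1/\sqrt n$. The two Taylor polynomials have the same mean, and $\E\varepsilon^4\le A_1$. Hence
\[
 |H_{k-1}(v,w)-H_k(v,w)|\le C\frac d{n^2}\Big(\rho\sqrt d+\frac{\cD}{\sigma_k^2}\Big)\Big(\frac1{\sigma_k^2}+\log n\Big).
\]
We have $\sum_k\sigma_k^{-2}\le Cn\log n$ and $\sum_k\sigma_k^{-4}\le Cn/v_0$. Summing over $k$ and taking the supremum gives
\[
 \cD\le C\frac{\rho d^{3/2}\log n}{n}+C\Big(\frac1{C_2}+\frac{d\log^2n}{n}\Big)\cD,
\]
where $C$ does not depend on $C_2$. Since $\log n\le d$, the coefficient of $\cD$ is at most $1/2$ when $C_2$ is large and $c_0$ in \eqref{small} is small. Therefore $\cD\le C\rho d^{3/2}\log n/n$.

\step{Step 2: Removal of the smoothing}
The function $\sigma\mapsto H_0(\sigma^2,w)$ is convex and nondecreasing, so
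\[
 2H_0(v_0,w)-H_0(4v_0,w)\le H_0(0,w)\le H_0(v_0,w).
\]
Since $H_0(0,w)=\E f(W;w-Q)$, this and \eqref{Hn} give
\begin{equation}\label{stage1}
 |\E f(W;w-Q)-H_n(0,w)|\le3\cD+C\rho\sqrt d\,v_0\le C\rho d^{3/2}\log n/n.
\end{equation}

\step{Step 3: Replacement by Gaussian vectors}
We have
\[
 H_n(0,w)=\E f_{1/\sqrt2}\Big(n^{-1/2}\sum_i\eta_iU_i;w\Big),\qquad
 \E f(G;w)=\E f_{1/\sqrt2}\Big((2n)^{-1/2}\sum_iG_i;w\Big).
\]
Replace $\eta_kU_k$ by $G_k/\sqrt2$, one index at a time. The $k$th expansion is made at
\[
 \bar Z_k=(2n)^{-1/2}\sum_{i<k}G_i+n^{-1/2}\sum_{i>k}\eta_iU_i.
\]
By \eqref{heat}, Lemma~\ref{one}(i) applies with $\sigma^2=1/2$ and $\Gamma=C\rho\sqrt d$. The terms of order at most two cancel, and the Gaussian term of order three vanishes. Thus
\[
 \Big|H_n(0,w)-\E f(G;w)-\frac{\kappa}{6n^{3/2}}\sum_{k=1}^n\E\,\partial_U^3f_{1/\sqrt2}(\bar Z_k;w)\Big|\le C\frac{\rho d^{3/2}}{n}.
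\]
Let $\bar Z$ be $\bar Z_k$ at an independent uniform index $k$. Its law does not depend on $w$. The lemma now follows from \eqref{stage1}. \qed

\end{document}
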